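# Hölder stability and the Landweber iteration: a short proof of local convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Hoop, Qiu and Scherzer proved that the nonlinear Landweber iteration in Banach spaces converges locally, at explicit rates, if the inverse problem is Hölder stable. We give a short proof of their theorem, with the same radius, step sizes and rates, under fewer hypotheses. One inequality for the Bregman distance controls both the shape of the ball of convergence and a single step of the iteration. One integral then gives convergence and the rate together. As a by-product, the rate in Hilbert spaces is linear for every Hölder exponent above 1/2.

## 1. Introduction

This note concerns the Landweber iteration for a nonlinear equation $F(x)=y$ between Banach spaces. De Hoop, Qiu & Scherzer [3, Theorem 4.5] showed that Hölder stability, together with a bounded and Lipschitz continuous derivative, gives an explicit radius and rate of convergence. Our aim is to prove that theorem as directly as possible.

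The proof in [3] carries a Taylor remainder through the estimate for one step and removes it by an induction that bounds the residuals. It then obtains convergence by passing to a limit, and the rate by a separate Bernoulli-type argument. We use the same basic tools, but none of these four stages. The remainder is absorbed at an arbitrary point of the ball, before any iterate appears. The estimate for one step then takes one line, and summing it gives convergence and the rate at once. We also supply a point left implicit in [3]: a Bregman ball need not be convex, so the segments used in Taylor's formula must be shown to lie in it.

Hanke, Neubauer & Scherzer [5] analyzed the iteration in Hilbert spaces under the tangential cone condition. The Banach space method is due to Schöpfer, Louis & Schuster [11] and, for nonlinear maps, to Kaltenbacher, Schöpfer & Schuster [8]. The stability approach has been extended to projected steepest descent [4], and by Mittal & Giri to a regularized iteration and to noisy data [9, 10]. That stability implies a cone condition is remarked in [3]. Closest to our argument are the analyses of the Levenberg–Marquardt method by Ishida, Nagayasu & Nakamura [7] and Ishida & Nagayasu [6]. They derive a cone condition explicitly, and then keep the limit and Bernoulli arguments of [3]. The three-point identity behind (2.4) is classical; see Chen & Teboulle [2]. Comparing a recursion with an integral is a standard device for Łojasiewicz-type rates; see Attouch & Bolte [1].

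Section 2 fixes the setting. Section 3 states the result for Hilbert spaces, and Section 4 states and proves the main theorem. An example in Section 5 shows that the sublinear rate can be attained.

## 2. Landweber iteration in Banach spaces

Throughout, $X$ and $Y$ are real Banach spaces, $1<p,q<\infty$ are conjugate exponents, and $X$ is $p$-convex and $q$-smooth. No condition is placed on $Y$. We consider $F:\mathcal D(F)\subset X\to Y$ and fix $x^\dagger$ with $F(x^\dagger)=y$.

### 2.1. Duality mappings

The duality mapping $J_p$ is the derivative of the convex function $\frac1p\|\cdot\|^p$ on $X$. It is a monotone bijection $X\to X^*$, its inverse $J_q^*$ is the derivative of $\frac1q\|\cdot\|^q$ on $X^*$, and
$$\langle J_px,x\rangle=\|x\|^p=\|J_px\|^q;$$
see [12, Chapter 2]. On $Y$ we fix any map $j_p:Y\to Y^*$ with $\langle j_p(w),w\rangle=\|w\|^p$ and $\|j_p(w)\|=\|w\|^{p-1}$.

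### 2.2. Bregman distances

With the order of arguments used in [3], the Bregman distance is
$$
\begin{aligned}
\Delta_p(x,\tilde x)&=\tfrac1p\|\tilde x\|^p-\tfrac1p\|x\|^p-\langle J_px,\tilde x-x\rangle\\
&=\tfrac1q\|J_px\|^q-\langle J_px,\tilde x\rangle+\tfrac1p\|\tilde x\|^p .
\end{aligned}\tag{2.1}
$$
The distance $\Delta_q$ on $X^*$ is defined likewise, and is nonnegative by convexity. The theorem is formulated in terms of constants $C_p,G_q>0$ for which
$$\Delta_p(x,\tilde x)\ge\frac{C_p}{p}\|x-\tilde x\|^p\qquad\forall x,\tilde x\in X,\tag{2.2}$$
$$\Delta_q(x^*,\tilde x^*)\le\frac{G_q}{q}\|x^*-\tilde x^*\|^q\qquad\forall x^*,\tilde x^*\in X^*.\tag{2.3}$$
Such constants exist because $X$ is $p$-convex (Xu & Roach [13]).

For $u,v\in X$, the second line of (2.1) shows that the middle expression below equals
$$\tfrac1q\|J_pv\|^q-\tfrac1q\|J_pu\|^q-\langle J_pv-J_pu,u\rangle=\Delta_q(J_pu,J_pv).$$
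Hence
$$
0\le\Delta_p(v,x^\dagger)-\Delta_p(u,x^\dagger)-\langle J_pv-J_pu,\,u-x^\dagger\rangle\le\frac{G_q}{q}\|J_pv-J_pu\|^q .\tag{2.4}
$$

### 2.3. Landweber iteration

For a step size $\mu>0$, the iteration is $x_{k+1}=T(x_k)$, where
$$T(x)=J_q^*\big(J_px-\mu\,DF(x)^*j_p(F(x)-y)\big).\tag{2.5}$$
Given $L,\hat L,C_F>0$ and $\varepsilon\in(0,1]$, we set
$$
\rho=\hat L^{-p}(LC_F^2)^{-p/\varepsilon}\Big(\frac{C_p}{p}\Big)^{1+2/\varepsilon},\qquad
c=C_F^{-\frac{2p}{1+\varepsilon}}\Big(\frac\mu2-\frac{G_q}{q}\mu^q\hat L^q\Big),\qquad
\theta=\frac{1-\varepsilon}{1+\varepsilon},\tag{2.6}
$$
and $\mathcal B=\{x\in X:\Delta_p(x,x^\dagger)\le\rho\}$.

**Assumption 2.1.** The ball $\mathcal B$ lies in $\mathcal D(F)$, and $F$ is Fréchet differentiable at its points. For all $x,\tilde x\in\mathcal B$:

(a) $\|DF(x)\|\le\hat L$ and $\|DF(x)-DF(\tilde x)\|\le L\|x-\tilde x\|$;

(b) $\Delta_p(x,x^\dagger)\le C_F^p\,\|F(x)-y\|^{\frac{1+\varepsilon}{2}p}$.

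This asks less than [3], where $F$ is also weakly sequentially closed and stability holds between any two points of $\mathcal B$. The two step size conditions of [3, Theorem 4.5] say exactly that $c>0$ and $c<1$.

## 3. Rate and radius of convergence: Hilbert spaces

Let $X$ be a Hilbert space and $p=2$. Then $\Delta_2(x,\tilde x)=\frac12\|x-\tilde x\|^2$, and with $C_2=G_2=1$ the constants become
$$\rho=\tfrac12\big(2L\hat L^\varepsilon C_F^2\big)^{-2/\varepsilon},\qquad c=\tfrac12\mu(1-\mu\hat L^2)\,C_F^{-\frac4{1+\varepsilon}},$$
as in [3, Theorem 3.2]. Theorem 4.1 below applies, and gives a sublinear bound when $\varepsilon<1$. In this setting more is true. We are not aware of an earlier statement of the following fact.

**Theorem 3.1.** *Let $X$ be a Hilbert space, $p=2$ and $0<\mu<\hat L^{-2}$. If Assumption 2.1 holds and $x_0\in\mathcal B$, then*
$$\|x_{k+1}-x^\dagger\|^2\le\big(1-\tfrac19c\rho^\theta\big)\|x_k-x^\dagger\|^2,\qquad k=0,1,\dots$$

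We deduce this at the end of Section 4. It plays no part in the proof of the main theorem.

## 4. Rate and radius of convergence: Banach spaces

**Theorem 4.1** (de Hoop, Qiu & Scherzer). *Let Assumption 2.1 hold, and let $\mu>0$ be such that $0<c<1$. If $x_0\in\mathcal B$, then all iterates lie in $\mathcal B$ and*
$$
\Delta_p(x_k,x^\dagger)\le
\begin{cases}
\rho\,(1-c)^k, & \varepsilon=1,\\[2pt]
\big(c\,\theta k+\rho^{-\theta}\big)^{-1/\theta}, & 0<\varepsilon<1.
\end{cases}\tag{4.1}
$$
*In particular, $\Delta_p(x_k,x^\dagger)\to0$.*

**Proof.** Put $a=(p/C_p)^{1/p}$, so that the definition of $\rho$ reads $La^2C_F^2(\hat La\rho^{1/p})^\varepsilon=1$. Fix $x\in\mathcal B$ and write
$$h=x-x^\dagger,\qquad \gamma=\Delta_p(x,x^\dagger),\qquad r=\|F(x)-y\|.$$

*The segment.* Let $z=x^\dagger+th$ with $0\le t<1$. The left inequality in (2.4) and the monotonicity of $J_p$ give
$$\gamma-\Delta_p(z,x^\dagger)\ge\tfrac{t}{1-t}\langle J_px-J_pz,\,x-z\rangle\ge0,$$
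so $z\in\mathcal B$. We may therefore use (a) in the formula $F(x)-y=\int_0^1DF(x^\dagger+th)h\,dt$. Since $\|h\|\le a\gamma^{1/p}$ by (2.2), we get $r\le\hat L\|h\|\le\hat La\rho^{1/p}$, and then, by (b),
$$\|F(x)-y-DF(x)h\|\le\tfrac12L\|h\|^2\le\tfrac12La^2C_F^2\,r^{1+\varepsilon}\le\tfrac12r.\tag{4.2}$$

*The step.* Let $g=DF(x)^*j_p(F(x)-y)$. Then $\|g\|^q\le\hat L^qr^p$ by (a), and $\langle g,h\rangle\ge r^p-r^{p-1}\cdot\frac12r=\frac12r^p$ by (4.2). The right inequality in (2.4), with $u=x$ and $v=T(x)$, followed by (b), gives
$$\gamma-\Delta_p(T(x),x^\dagger)\ge\mu\langle g,h\rangle-\frac{G_q}{q}\mu^q\|g\|^q\ge c\,C_F^{\frac{2p}{1+\varepsilon}}r^p\ge c\,\gamma^{1+\theta}.\tag{4.3}$$

*The rate.* By (4.3), $T$ maps $\mathcal B$ into itself, and $\gamma_k=\Delta_p(x_k,x^\dagger)$ satisfies $\gamma_k-\gamma_{k+1}\ge c\gamma_k^{1+\theta}$. For $\theta=0$ this gives (4.1) at once. For $\theta>0$ we may assume $\gamma_k>0$, and then
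$$ck\le\sum_{m=0}^{k-1}\frac{\gamma_m-\gamma_{m+1}}{\gamma_m^{1+\theta}}\le\int_{\gamma_k}^{\gamma_0}\frac{ds}{s^{1+\theta}}\le\frac{\gamma_k^{-\theta}-\rho^{-\theta}}{\theta},$$
which is (4.1). ∎

**Remark 4.2.** The condition $c<1$ was used only to iterate $\gamma_{k+1}\le(1-c)\gamma_k$ when $\varepsilon=1$. It is not needed for (4.2), for (4.3), or when $\varepsilon<1$.

**Remark 4.3.** The same proof covers other radii and the critical index $\varepsilon=0$. Let Assumption 2.1 hold for some $\rho>0$ and $\varepsilon\in[0,1]$, and put
$$\eta=\tfrac12La^2C_F^2(\hat La\rho^{1/p})^\varepsilon .$$
Then (4.2) ends with $\eta r$ in place of $\frac12r$. The rest is unchanged once $\mu/2$ is replaced by $(1-\eta)\mu$ in the definition of $c$. For $\varepsilon=0$, the condition $c>0$ is the step size condition of [3, Theorem 4.6], and the integral gives the rate $\gamma_k\le(\gamma_0^{-1}+ck)^{-1}$ of that theorem. (Its constant $c$ is printed there with the opposite sign.)

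**Proof of Theorem 3.1.** Keep the notation above, with $x\ne x^\dagger$. The estimate (4.2) holds equally with $DF(x^\dagger)$ in place of $DF(x)$. Thus, at every point of $\mathcal B$,
$$\tfrac12r\le\|DF(x^\dagger)h\|\le\tfrac32r.$$
Let $t=(\gamma/\rho)^{1/2}$. The point $\hat x=x^\dagger+h/t$ satisfies $\Delta_2(\hat x,x^\dagger)=\rho$. Applying the last display at $x$ and at $\hat x$ gives
$$r\ge\tfrac23\,t\,\|DF(x^\dagger)(h/t)\|\ge\tfrac13\,t\,\|F(\hat x)-y\|.$$
By (b) at $\hat x$, it follows that
$$C_F^{\frac4{1+\varepsilon}}r^2\ge\tfrac19t^2\rho^{1+\theta}=\tfrac19\rho^\theta\gamma .$$
Using this for the last inequality in (4.3) proves the claim. ∎

## 5. Example: a sublinear rate

In view of Theorem 3.1, one may ask whether the second case of (4.1) is ever sharp. Take $X=Y=\mathbb R$, $p=3$, $F(x)=x$ and $x^\dagger=y=1$. Then $J_3x=j_3(x)=x|x|$, and
$$\Delta_3(1+e,1)=e^2+\tfrac23e^3\quad(e\ge-1),\qquad \Delta_3(x,1)\ge\tfrac13\quad(x\le0).$$
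Let $\varepsilon=\frac13$, $\hat L=1$ and $C_F^3=2$, and choose $L$ so large that $\rho<\frac13$. Then $\mathcal B\subset(0,2)$ and Assumption 2.1 holds.

Take an admissible $\mu\le1$ and $x_0\in\mathcal B$ with $x_0>1$. With $e_k=x_k-1$, the iteration reads $x_{k+1}^2=x_k^2-\mu e_k^2$. The errors stay positive, tend to zero by Theorem 4.1, and satisfy
$$e_k-e_{k+1}=\frac{\mu e_k^2}{x_k+x_{k+1}}.$$
Hence $e_{k+1}/e_k\to1$ and $e_{k+1}^{-1}-e_k^{-1}\to\mu/2$. It follows that $\Delta_3(x_k,1)\sim4(\mu k)^{-2}$. Since $1/\theta=2$, the exponent in (4.1) is attained.

## 6. Discussion

The convergence theorem of [3] rests on two facts about a single point of $\mathcal B$. Stability bounds the Taylor remainder by half the residual, and the Bregman distance then drops by at least $c\gamma^{1+\theta}$ in one step. The radius comes from the first fact, and the step size and rate come from the second. In Hilbert spaces, the first fact also upgrades Hölder stability at $x^\dagger$ to Lipschitz stability, so the convergence is linear. The example shows that for $p>2$ it can be sublinear even when $F$ is the identity.
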